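\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fit}{Fit}

\begin{document}

\title{Universal flattenings of proper morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Noetherian scheme $S$ with an ample invertible sheaf, we determine
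which morphisms $\Sigma\to S$ occur as the universal flattening of a
coherent sheaf with proper support on a Deligne-Mumford stack over $S$.
They are exactly the finite compositions of morphisms which are
stratifications \'etale locally on the target, and each of them is already
the universal flattening of a proper morphism of schemes. This gives the
correct form of a conjecture of Olsson and Starr.
\end{abstract}

\maketitle
\tableofcontents

\section{Statement of results}

Let $S$ be a Noetherian scheme, let $\cX$ be a separated Deligne-Mumford
stack of finite type over $S$, and let $\cF$ be a coherent sheaf on $\cX$
whose support is proper over $S$. The \emph{universal flattening}
$\Sigma(\cF)$ is the subfunctor of $S$ consisting of those morphisms
$T\to S$ for which $\cF_T$ is flat over $T$. Olsson and Starr deduce from the
representability of the Quot functor that $\Sigma(\cF)\to S$ is a
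surjective, finite type monomorphism of schemes \cite[theorem 3.2]{OS}. When
$\cX$ is a scheme, representability goes back to \cite{Mur} and \cite{RG}.

If $\cX$ is a projective $S$-scheme, then $\Sigma(\cF)$ is the
stratification by Hilbert polynomials \cite[lecture 8]{Mum}. In the remarks
following their theorem, Olsson and Starr conjecture that $\Sigma(\cF)$ is
always a disjoint union of locally closed subschemes. Examples of Hironaka
\cite{Hir} and Kresch \cite{Kr} show that this is false; see
\cite[examples 1.6--1.8]{Ry}. We determine exactly which monomorphisms
occur.

\begin{defn}\label{defn-strat}
A \emph{stratification} of $S$ is a morphism
$S_1\amalg\dots\amalg S_h\to S$, where the $S_a$ are locally closed
subschemes which partition $S$, and $S_1\cup\dots\cup S_a$ is closed for
every $a$. A morphism $\Sigma\to S$ is a \emph{local stratification} if its
base change by some \'etale surjection $S'\to S$ is a stratification.
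\end{defn}

The strata need not be reduced. The basic example of a local stratification
is the normalization of a nodal curve, with one of the two points over the
node removed.

\begin{thm}\label{thm-main}
Suppose that $S$ has an ample invertible sheaf. For a morphism
$\Sigma\to S$, the following are equivalent.
\begin{enumerate}
\item $\Sigma\cong\Sigma(\cF)$ over $S$ for some $\cX$ and $\cF$ as above.
\item $\Sigma\cong\Sigma(\OO_X)$ over $S$ for some proper morphism of
schemes $X\to S$.
\item $\Sigma\to S$ is a composition of finitely many local
stratifications.
\end{enumerate}
\end{thm}

A finite type monomorphism is quasi-affine, so $\Sigma$ again has an ample
invertible sheaf. Thus we obtain the following.

\begin{cor}
Over a Noetherian scheme with an ample invertible sheaf, a composition of
universal flattenings of proper morphisms is the universal flattening of a
proper morphism.
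\end{cor}

Theorem~\ref{thm-main} follows from two more precise statements. The first
holds over any Noetherian base.

\begin{thm}\label{thm-tower}
If the fibers of the support of $\cF$ have dimension at most $d$, then
$\Sigma(\cF)\to S$ is a composition of $d+1$ local stratifications.
\end{thm}

\textbf{Remark:} Theorem~\ref{thm-tower} makes explicit what the d\'evissage
of Raynaud and Gruson gives. Both the d\'evissage and the idea of imposing
flatness one dimension at a time are theirs \cite[part I]{RG}; see also
\cite[More on Flatness]{SP}. What is new in this paper is the converse.

\begin{thm}\label{thm-real}
Suppose that $S$ has an ample invertible sheaf and that $\Sigma\to S$ is a
composition of local stratifications. Then there are a scheme $\Pi$, proper
and flat over $\ZZ$, and a coherent sheaf $\cF$ on $S\times\Pi$ such that
$\Sigma=\Sigma(\cF)$. If $\Sigma\to S$ is a single local stratification, the
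support of $\cF$ may be taken to have fibers of dimension at most $1$.
\end{thm}

Taking $X=\Spec(\OO_{S\times\Pi}\oplus\cF)$, with $\cF$ an ideal of square
zero, gives the implication $(3)\Rightarrow(2)$ of theorem~\ref{thm-main}.

\medskip
\textbf{Remark:} A proper morphism of schemes with fibers of dimension at
most $1$ is projective \'etale locally on the base. So the local
stratifications of $S$ are exactly the universal flattenings of coherent
sheaves on such morphisms.
\medskip

In Hironaka's example the conjecture of \cite{OS} becomes true after an
\'etale base change. In general it does not, and the conjectured condition
is not sufficient either.

\begin{thm}\label{thm-ex}
Let $k$ be a field.
\begin{enumerate}
\item There is a proper scheme over a complete local $k$-algebra of
dimension $2$ whose universal flattening is not a disjoint union of locally
closed subschemes.
\item There is a partition of a reduced quasi-affine surface over $k$ into
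six smooth locally closed subschemes whose disjoint union is not of the form
$\Sigma(\cF)$, although it is of this form Zariski locally on the surface.
\item For every $d$ there is a proper morphism to a quasi-affine surface
over $k$ whose universal flattening is not $\Sigma(\cF)$ for any $\cF$ whose
support has fibers of dimension at most $d$.
\end{enumerate}
\end{thm}

\textbf{Remark:} We do not know whether theorem~\ref{thm-real} holds without
an ample invertible sheaf. Nor do we determine the least fiber dimension
needed to realize a composition of two or more local stratifications.

\section{Flattening one dimension at a time}\label{sec-tower}

This section contains the proof of theorem~\ref{thm-tower}. We will use the
following case of the fiberwise flatness criterion \cite[11.3.10]{EGA}.
Suppose $U\to Y\to T$ are finitely-presented morphisms, $Y\to T$ is smooth,
and $x\in U$ lies over a generic point of a fiber of $Y\to T$. Then a
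finitely-presented sheaf on $U$ is $T$-flat at $x$ if and only if it is
$Y$-flat at $x$.

\begin{lem}\label{lem-isolated}
Let $U\to Y$ be a finite type morphism of Noetherian schemes, let $z$ be a
closed point of a fiber $U_y$, and let $\cF$ be a coherent sheaf on $U$
which is $Y$-flat at every point of $U_y-\{z\}$. Then there are \'etale
morphisms of finite type $Y'\to Y$ and $U'\to U\times_Y Y'$, with $z$ in the
image of $U'$, and a coherent sheaf $\cN$ on $Y'$, with the following
property. For every $T\to Y'$ and every $t\in T$, the pullback of $\cF$ to
$U'\times_{Y'}T$ is $T$-flat at all points over $t$ if and only if $\cN_T$
is free at $t$.
\end{lem}

\begin{proof}
Let $C$ be the scheme-theoretic support of $\cF$. If $z\notin C$, take
$Y'=Y$, $U'=U-C$ and $\cN=0$. Otherwise we use induction on
$n=\dim_z C_y$.

After shrinking $U$, choose a $Y$-morphism $U\to\Af^n_Y$ whose restriction
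to $C$ is quasi-finite at $z$. By \cite[18.12.1]{EGA} there are an \'etale
morphism $V\to\Af^n_Y$ and an open subset $U_1\subset U\times_{\Af^n_Y}V$,
containing a point $z_1$ over $z$, such that the support of $\cF|_{U_1}$ is
finite over $V$. Let $\mc G$ be the pushforward of $\cF|_{U_1}$ to $V$, and
let $v\in V_y$ be the image of $z_1$. Finite pushforward commutes with base
change, and it preserves and detects flatness over the base. If $n=0$, we
take $Y'=V$, $U'=U_1$ and $\cN=\mc G$.

Suppose $n>0$. Shrinking $V$ around $v$, we may assume that $V$ is affine,
that $V_y$ is irreducible, and that $\mc G$ is $Y$-flat on $V_y-\{v\}$. Then
$\mc G$ is free at the generic point $\xi$ of $V_y$. Choose
$\alpha:\OO_V^{\,r}\to\mc G$ which is an isomorphism at $\xi$, and let
$\mc Q$ be its cokernel. By \cite[13.1.3]{EGA}, after shrinking $V$ again,
the open set where $\alpha$ is an isomorphism is dense in every fiber of
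$V\to Y$. It is therefore schematically dense after every base change
\cite[11.10.10]{EGA}, so that
\[
0\to\OO_{V_T}^{\,r}\to\mc G_T\to\mc Q_T\to 0
\]
is exact for every $T\to Y$. By \cite[11.3.7]{EGA}, the sheaves $\mc G_T$
and $\mc Q_T$ are $T$-flat at the same points. The induction hypothesis
applies to $(V,\mc Q,v)$ and yields $V'$, $Y'$ and $\cN$. We put
$U'=U_1\times_V V'$.
\end{proof}

\begin{lem}\label{lem-generic}
Let $Y\to S$ be a smooth surjection of Noetherian affine schemes with
geometrically irreducible fibers, and let $\cN$ be a coherent sheaf on $Y$.
The functor of those $T\to S$ for which $\cN_T$ is free at the generic point
of every fiber of $Y_T\to T$ is represented by a stratification of $S$.
\end{lem}

\begin{proof}
Let $\rho(s)$ be the generic rank of $\cN|_{Y_s}$. The set
$O_r=\{\rho\le r\}$ is open, being the image of the complement of the zero
locus of the Fitting ideal $\Fit_r(\cN)$. If $T$ belongs to the functor,
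then $\rho$ is locally constant on $T$, since $Y_T\to T$ is open.

For $T\to O_r$, the sheaf $\cN_T$ is free of rank $r$ at the generic points
of the fibers if and only if $\Fit_{r-1}(\cN_T)$ vanishes near these points.
By schematic density, this holds if and only if it vanishes on all of $Y_T$.
The ring $\Gamma(Y,\OO_Y)$ is a projective $\Gamma(S,\OO_S)$-module
\cite[I, proposition 3.3.1]{RG}, so the last condition is represented by a
closed subscheme of $O_r$. Its underlying set is $\{\rho=r\}$. These
subschemes, listed by decreasing $r$, form the required stratification.
\end{proof}

Now let $\cX$ and $\cF$ be as in theorem~\ref{thm-tower}. For $T\to S$, let
$Z(T)\subset|\cX_T|$ be the closed set where $\cF_T$ is not $T$-flat. Let
$\Sigma_e$ be the subfunctor of $S$ consisting of those $T$ for which every
fiber of $Z(T)\to T$ has dimension less than $e$. For $T'\to T$, the set
$Z(T')$ is contained in the preimage of $Z(T)$, with equality if $T'\to T$
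is flat. So we have \'etale sheaves
\[
\Sigma(\cF)=\Sigma_0\subset\Sigma_1\subset\dots\subset\Sigma_{d+1}=S.
\]
Theorem~\ref{thm-tower} follows by applying the next proposition over
$\Sigma_{d+1},\dots,\Sigma_1$ in turn.

\begin{prop}
If $\Sigma_{e+1}=S$, then $\Sigma_e$ is a scheme and $\Sigma_e\to S$ is a
local stratification.
\end{prop}

\begin{proof}
Descent is effective for quasi-affine morphisms, so it suffices to show that
$\Sigma_e$ is a stratification over an \'etale neighborhood of a given point
$s\in S$. The fibers of $Z=Z(S)$ have dimension at most $e$.

Consider an $e$-dimensional component of $Z_s$. Choose an affine scheme $U$,
\'etale over $\cX$, and a point $z\in U$ over the generic point of this
component. Let $Z_U$ be the preimage of $Z$. After shrinking $U$, a
transcendence basis of $k(z)$ over $k(s)$ lifts to a morphism $U\to\Af^e_S$
which is quasi-finite on $Z_U$, and for which $z$ is the only point of $Z_U$
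over the generic point of $\Af^e_s$. By the fiberwise criterion,
lemma~\ref{lem-isolated} applies to this morphism. We obtain $U'\to Y'$ and
$\cN$, where $Y'$ is smooth of relative dimension $e$ over $S$.

For any $T\to S$, the preimage of $Z(T)$ in $U'_T$ is quasi-finite over
$Y'_T$. So its fibers over $T$ have dimension less than $e$ if and only if
it has no point over a generic point of a fiber of $Y'_T\to T$. By the
fiberwise criterion and lemma~\ref{lem-isolated}, this holds if and only if
$\cN_T$ is free at all such generic points. This equivalence persists if we
replace $Y'$ by an open subset, and $U'$ by its preimage.

After an \'etale base change on $S$, each component of $Y'_s$ is
geometrically irreducible and meets a section of $Y'\to S$. The union of the
connected components of fibers which meet a given section is open
\cite[15.6.5]{EGA}. Doing this for each $e$-dimensional component of $Z_s$
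and shrinking, we obtain finitely many triples $(U_i,Y_i,\cN_i)$ as above,
such that each $Y_i\to S$ satisfies the hypotheses of
lemma~\ref{lem-generic}, and such that the images of the $U_i$ contain the
generic points of all $e$-dimensional components of $Z_s$.

The complement in $Z$ of these images is proper over $S$, and its fiber over
$s$ has dimension less than $e$. After shrinking $S$, all of its fibers have
dimension less than $e$. Then $\Sigma_e$ is the fiber product over $S$ of
the stratifications which lemma~\ref{lem-generic} attaches to the $\cN_i$.
With the lexicographic order, this is a stratification.
\end{proof}

\section{Sheets of a local stratification}\label{sec-sheets}

In this section and the next, $S$ is a Noetherian scheme with an ample
invertible sheaf, and $f:\Sigma\to S$ is a local stratification. Fix an
\'etale surjection $S'\to S$, with $S'$ affine, over which $f$ becomes a
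stratification $S_1\amalg\dots\amalg S_h$.

The plan is the following. The structure sheaf $N$ of a finite
compactification of $\Sigma$ pulls back to $\OO_\Sigma\oplus G$, where $G$
comes from the boundary and need not be flat. In this section we show how to
kill $G$ at the cost of introducing several new copies of it. In
section~\ref{sec-pinch} we identify the new copies with the old one, in the
manner of Eilenberg's swindle.

\medskip\noindent
\emph{The compactification.}
By Zariski's main theorem \cite[18.12.13]{EGA}, for every sufficiently large
coherent subalgebra $N$ of the integral closure of $\OO_S$ in
$f_*\OO_\Sigma$, the scheme $\Sigma$ is a dense open subscheme of
$W=\Spec N$. Integral closure commutes with \'etale base change. So we may
choose $N$ such that $N_{S'}$ contains the idempotents $e_1,\dots,e_h$ of
$S_1\amalg\dots\amalg S_h$. Then $W_{S'}=W_1\amalg\dots\amalg W_h$, and
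$S_a$ is a dense open subscheme of $W_a$. Put
$O_a=S'-(S_1\cup\dots\cup S_{a-1})$. Since $S_a$ is closed in $O_a$, it is
also closed in $W_a\times_{S'}O_a$, and hence
\begin{equation}\label{eq-sheet}
W_a\times_{S'}O_a=S_a.
\end{equation}

Because $f$ is a monomorphism, the diagonal $\Sigma=\Sigma\times_S\Sigma$ is
both open and closed in $\Sigma\times_S W$. Let $\Omega$ be its complement,
and let
\[
f^*N=\OO_\Sigma\oplus G
\]
be the corresponding decomposition. Note that $\Omega$ is open in
$W\times_S W$. Let $J\subset N\otimes N$ be the coherent ideal of sections
supported on the closure of $\Omega$.

\begin{lem}\label{lem-J}
\begin{enumerate}
\item Over $S'$ we have $(e_a\otimes e_b)J=0$ unless $a<b$.
\item The image of $f^*J$ in $f^*N\otimes f^*N$ lies in $f^*N\otimes G$, and
it projects onto $\OO_\Sigma\otimes G$.
\end{enumerate}
\end{lem}

\begin{proof}
The scheme $W_b$ maps into the closed set $S_1\cup\dots\cup S_b$, so
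$S_a\times_{S'}W_b$ is empty for $a>b$. For $a=b$ it is the diagonal, by
\eqref{eq-sheet}. Thus $\Omega_{S'}$, and with it its closure, lies in the
union of the $W_a\times_{S'}W_b$ with $a<b$. This proves (1).

The open set $W\times_S\Sigma$ is disjoint from $\Omega$, so $J$ vanishes on
it. This gives the first assertion of (2). The image of $f^*J$ in
$\OO_\Sigma\otimes G=\OO_\Omega$ is stable under $\OO_\Sigma$ and
$1\otimes N$, so it is the ideal $J\OO_\Omega$. This is the unit ideal, by
the definition of $J$.
\end{proof}

\noindent
\emph{The sheaves $E_n$.}
Choose a presentation $P_1\to P_0\to N\to 0$ by locally free sheaves of
finite rank, and let $\widetilde J\subset P_0\otimes P_0$ be the preimage of
$J$. Choose an invertible sheaf $L$ and sections
$\widetilde q_1,\dots,\widetilde q_r$, with $r\ge 1$, which generate
$\widetilde J\otimes L$ as an $\OO_S$-module. Let $q_l$ be the image of
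$\widetilde q_l$ in $J\otimes L$.

For $j\ge 0$, let $N_j=\bigoplus_v N[v]$ be a direct sum of copies of $N$,
indexed by the words $v$ of length $j$ in the letters $1,\dots,r$. Define
\[
\theta_j=\sum_{|v|=j}\ \sum_{l=1}^r q_l\cdot[vl]\otimes[v]\ \in\
\Gamma(S,N_{j+1}\otimes N_j\otimes L).
\]
For an even integer $n\ge 2$, put
\[
N^{\ev}=N_0\oplus N_2\oplus\dots\oplus N_n,\qquad
N^{\odd}=(N_1\oplus N_3\oplus\dots\oplus N_{n-1})\otimes L.
\]
Exchanging the two factors of $\theta_j$ when $j$ is odd, we regard
$\theta=\theta_0+\dots+\theta_{n-1}$ as a section of
$N^{\odd}\otimes N^{\ev}$. Our presentation of $N$ gives a presentation
$Q_1\xrightarrow{D}Q_0\to N^{\odd}\to 0$, and the $\widetilde q_l$ give a
lift $\widetilde\theta\in\Gamma(S,Q_0\otimes N^{\ev})$ of $\theta$. Define
\[
E_n=\coker\bigl((D^\vee,\widetilde\theta):Q_0^\vee\longrightarrow
Q_1^\vee\oplus N^{\ev}\bigr).
\]
Let $\iota:N^{\ev}\to E_n$ be the natural map, with components
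$\iota_j:N_j\to E_n$.

This construction, familiar from the theory of the Auslander transpose,
forces the tensor $\theta$ to vanish. Indeed, over an affine $S$-scheme and
for any quasi-coherent sheaf $H$, the module of sections of
$N^{\odd}\otimes H$ is the cokernel of
$\Hom(Q_1^\vee,H)\to\Hom(Q_0^\vee,H)$. So over any affine $S$-scheme,
\begin{equation}\label{eq-univ}
g:N^{\ev}\to H\text{ extends to }E_n
\quad\Longleftrightarrow\quad (1\otimes g)\theta=0.
\end{equation}
In particular $(1\otimes\iota)\theta=0$.

Write $f^*N_j=V_j\oplus G_j$, where $V_j=\bigoplus\OO_\Sigma[v]$ and
$G_j=\bigoplus G[v]$.

\begin{lem}\label{lem-free}
We have $\iota_0(G_0)=0$ in $f^*E_n$. The sheaf
$\overline E=f^*E_n/\iota_n(G_n)$ is locally free, and $\iota_0$ embeds
$V_0=\OO_\Sigma$ in $\overline E$ as a subbundle.
\end{lem}

\begin{proof}
We work over an affine open subset of $\Sigma$ on which $L$ is trivial. By
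lemma~\ref{lem-J}(2) we have $q_l\in 1\otimes g_l+G\otimes G$, where
$g_1,\dots,g_r$ generate $G$. Hence, for a word $vl$ of either parity and of
length at most $n$, the component of $\theta$ along the summand
$\OO_\Sigma[vl]$ is $g_l[v]$. Its component along $V_0$ is zero.

Taking $vl$ of odd length and using $(1\otimes\iota)\theta=0$, we find that
$\iota_j(G_j)=0$ for all even $j<n$. So $\overline E$ is the cokernel of a
map of locally free sheaves
\[
u:Q_0^\vee\to Q_1^\vee\oplus V_0\oplus V_2\oplus\dots\oplus V_n.
\]
The cokernel of $u^\vee$ is the quotient of $f^*N^{\odd}$ by the components
of $\theta$ along $V_0,V_2,\dots,V_n$. Taking $vl$ of even length, we find
that this is the free sheaf $V_1\oplus V_3\oplus\dots\oplus V_{n-1}$.
Therefore $u^\vee$, and hence also $u$, is locally the direct sum of an
isomorphism and a zero map. So $\overline E$ is locally free.

If we omit $V_0$ from the target of $u$, the cokernel of the transpose does
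not change. So $\overline E/\iota_0(V_0)$ is also locally free, and its rank
is one less than that of $\overline E$. This proves the last assertion.
\end{proof}

\noindent
\emph{Separating the two ends.}
The next lemma is where we use the order on the strata.

\begin{lem}\label{lem-tau}
Suppose $n\ge h$. Then \'etale locally on $S$ there is an endomorphism
$\tau$ of $E_n$ such that $\tau\iota_0=\iota_0$ and $\tau\iota_n=0$.
\end{lem}

\begin{proof}
We work over an affine open subset of $S'$ on which $L$ is trivial. Put
$\epsilon_j=e_1+\dots+e_{h-j}$, so that $\epsilon_0=1$, and $\epsilon_j=0$
for $j\ge h$. We will construct endomorphisms $t_j=\epsilon_jT_j$ of $N_j$,
where $T_j$ is a matrix with entries in $\OO_{S'}$, such that $t_0=1$ and
\begin{equation}\label{eq-inter}
(t_{j+1}\otimes 1)\theta_j=(1\otimes t_j)\theta_j .
\end{equation}

Suppose $t_j$ is given. Regard sections of $N_{j+1}\otimes N_j$ as
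$r^{j+1}\times r^j$ matrices with entries in $N\otimes N$. The rows of
$\theta_j$ are the vectors $q_l[v]$, and they generate $J^{\oplus r^j}$ over
$\OO_{S'}$. The entries of $(1\otimes t_j)\theta_j$ lie in
$(1\otimes\epsilon_j)J\subset J$. So
$(1\otimes t_j)\theta_j=(T_{j+1}\otimes 1)\theta_j$ for some matrix
$T_{j+1}$. By lemma~\ref{lem-J}(1), the idempotent $\epsilon_{j+1}\otimes 1$
acts as the identity on $(1\otimes\epsilon_j)J$. Thus
$t_{j+1}=\epsilon_{j+1}T_{j+1}$ satisfies \eqref{eq-inter}.

The $t_j$ define endomorphisms $t^{\ev}$ of $N^{\ev}$ and $t^{\odd}$ of
$N^{\odd}$, with $(1\otimes t^{\ev})\theta=(t^{\odd}\otimes 1)\theta$. Hence
\[
(1\otimes\iota t^{\ev})\theta=(t^{\odd}\otimes 1)(1\otimes\iota)\theta=0.
\]
By \eqref{eq-univ}, the map $\iota t^{\ev}$ extends to an endomorphism
$\tau$ of $E_n$. It has the required properties, since $t_0=1$ and $t_n=0$.
\end{proof}

\begin{prop}\label{prop-ends}
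There are integers $m,c\ge 1$, a morphism $\psi:S\to\PP^{m-1}$, a coherent
sheaf $\cE$ on $\PP^{2m-1}_S$ whose support is finite over $S$, and maps
\[
i_0:\sigma_{0*}N\to\cE,\qquad i_1:\sigma_{1*}N^{\oplus c}\to\cE,
\]
where $\sigma_0$ and $\sigma_1$ are the disjoint sections $(\psi:0)$ and
$(0:\psi)$ of $\PP^{2m-1}_S$, such that after base change to $\Sigma$ the
following hold.
\begin{enumerate}
\item The map $i_0$ vanishes on $\sigma_{0*}G$.
\item The sheaf $\overline{\cE}=\cE_\Sigma/i_1(\sigma_{1*}G^{\oplus c})$ is
flat over $\Sigma$.
\item The map $i_0:\sigma_{0*}\OO_\Sigma\to\overline{\cE}$ is injective on
every fiber.
\end{enumerate}
\end{prop}

\begin{proof}
Fix an even $n\ge\max(h,2)$. Let $\mc T\subset\mc End(E_n)\oplus\OO_S$ be
the coherent sheaf of pairs $(\tau,\lambda)$ with
$\tau\iota_0=\lambda\iota_0$ and $\tau\iota_n=0$. Its formation commutes
with flat base change, so by lemma~\ref{lem-tau} the projection
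$\mc T\to\OO_S$ is surjective. Choose an invertible sheaf $L'$ and sections
$(\tau_1,\psi_1),\dots,(\tau_m,\psi_m)$ generating $\mc T\otimes L'$. The
$\psi_k$ generate $L'$, and so they define $\psi:S\to\PP^{m-1}$.

Put $E=E_{mn}$ and $c=r^{mn}$. Cutting words into pieces of length $n$, we
see from the presentation of $E$ that it is the iterated pushout of $m$
blocks. The $k$th block is a direct sum of $r^{(k-1)n}$ copies of $E_n$, and
it is attached to the next block along $N_{kn}$. Define
$x_k:E\to E\otimes L'$ to be multiplication by $\psi_k$ on the blocks before
the $k$th, to be $\tau_k$ on each summand of the $k$th block, and to be zero
on the later blocks. These maps agree where the blocks are attached. The
$x_k$ commute, because on each block all but one of them are scalars.
Moreover
\[
x_k\iota_0=\psi_k\iota_0,\qquad x_k\iota_{mn}=0 .
\]

So the $x_k$ make $E$ into a coherent sheaf, with support finite over $S$,
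on the total space of $L'^{\oplus m}$. Let $\cE$ be its pushforward to
$\PP^{2m-1}_S$ under the morphism
\[
(x_1,\dots,x_m)\longmapsto(x_1:\dots:x_m:\psi_1-x_1:\dots:\psi_m-x_m).
\]
Then $\iota_0$ and $\iota_{mn}$ define $i_0$ and $i_1$. Since all supports
are finite over the base, properties (1)--(3) may be checked after pushing
forward to $\Sigma$. There they follow from lemma~\ref{lem-free}.
\end{proof}

\section{Pinched projective spaces}\label{sec-pinch}

We keep the notation of proposition~\ref{prop-ends}, and we put $M=c+1$. Let
$\mu:\PP^1\to\PP^1$ be the morphism $(x:y)\mapsto(x^M:y^M)$ over $\ZZ$. The
monomials of degree $M-1$ give an isomorphism
\begin{equation}\label{eq-mu}
\mu_*\OO(-1)\cong\OO(-1)^{\oplus M}.
\end{equation}

Let $\Lambda_0,\Lambda_1\subset\PP^{2m-1}$ be the disjoint copies of
$\PP^{m-1}$ on which the last $m$, respectively the first $m$, coordinates
vanish. Consider the finite surjection
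\[
(\Lambda_0\times\PP^1)\amalg(\Lambda_1\times\PP^1)\longrightarrow
\PP^{m-1}\times\PP^1
\]
which is $1\times\mu$ on the first piece and the identity on the second. Its
target and $\PP^{2m-1}\times\PP^1$ are projective. So by Ferrand's theorem
\cite[th\'eor\`eme 5.4]{Fe}, we may pinch along this map to obtain a scheme
$\Pi$, a finite surjection
\[
\nu:\PP^{2m-1}\times\PP^1\to\Pi,
\]
and a closed immersion $\PP^{m-1}\times\PP^1\subset\Pi$. We have
$\OO_\Pi\subset\nu_*\OO$. Hence $\Pi$ is flat and of finite type over $\ZZ$,
and it is proper since $\nu$ is finite and surjective.

\medskip
\textbf{Remark:} On a fiber of $\Pi\to\Spec\ZZ$, the line
$\{\mathrm{pt}\}\times\PP^1\subset\PP^{m-1}\times\PP^1$ is algebraically
equivalent to $M$ times itself. The idea of exploiting an effective cycle
which is equivalent to zero goes back to Hironaka's non-projective
threefold.
\medskip

The morphism $\psi\times 1$ embeds $\PP^1_S$ in $S\times\Pi$. Let $B$ be the
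pushforward of $\OO(-1)$ under this embedding. For a coherent sheaf $\mc H$
on $\PP^{2m-1}_S$, define a coherent sheaf on $S\times\Pi$ by
\[
\Phi(\mc H)=\nu_*(\mc H\boxtimes\OO_{\PP^1}(-1)).
\]
The functor $\Phi$ is exact, commutes with base change on $S$, and preserves
flatness over the base. By \eqref{eq-mu}, for a coherent sheaf $H$ on $S$
there are natural isomorphisms
\[
\Phi(\sigma_{0*}H)=H^{\oplus M}\otimes B,\qquad
\Phi(\sigma_{1*}H)=H\otimes B.
\]
So we may write
\[
\Phi(i_0)=(\alpha,\beta_0):(N^{\oplus c}\otimes B)\oplus(N\otimes B)
\to\Phi(\cE),
\]
where $\alpha$ has the same source as $\Phi(i_1)$. Define
\[
\mc A=\coker\bigl(\alpha-\Phi(i_1):N^{\oplus c}\otimes B\to\Phi(\cE)\bigr).
\]
Let $\beta:N\otimes B\to\mc A$ be the map induced by $\beta_0$, and let
$\mc C=\coker\beta$.

\begin{prop}\label{prop-key}
After base change to $\Sigma$, the map $\beta$ vanishes on $G\otimes B$, and
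its restriction to $\OO_\Sigma\otimes B$ gives an exact sequence of
$\Sigma$-flat sheaves
\begin{equation}\label{eq-key}
0\to B_\Sigma\to\mc A_\Sigma\to\mc C_\Sigma\to 0.
\end{equation}
\end{prop}

\begin{proof}
By proposition~\ref{prop-ends}(1), $\Phi(i_0)$ vanishes on
$G^{\oplus M}\otimes B$. This gives the first assertion. It also shows that
$\alpha-\Phi(i_1)$ equals $-\Phi(i_1)$ on $G^{\oplus c}\otimes B$, and the
cokernel of this restriction is $\Phi(\overline{\cE})$. Therefore
$\mc C_\Sigma$ is the cokernel of
\[
\gamma=(\alpha-\Phi(i_1),\beta_0):B_\Sigma^{\oplus c}\oplus B_\Sigma
\longrightarrow\Phi(\overline{\cE}),
\]
and $\mc A_\Sigma$ is the cokernel of the first component of $\gamma$. The
source and target of $\gamma$ are flat over $\Sigma$. By \cite[11.3.7]{EGA},
it suffices to prove that $\gamma$ is injective on the fiber over each
$s\in\Sigma$.

The sheaf $\overline{\cE}_s$ has finite support. Let $p$ be the projection
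onto its direct summand supported at $\sigma_0(s)$. Since
$\sigma_0(s)\ne\sigma_1(s)$, we have $p\,i_1=0$. So
$\Phi(p)\circ\gamma_s=\Phi(p\,i_0)$, and this is injective by
proposition~\ref{prop-ends}(3).
\end{proof}

\begin{cor}\label{cor-one}
We have $\Sigma(\mc A\oplus\mc C)=\Sigma$.
\end{cor}

\begin{proof}
Put $T=\Sigma(\mc A\oplus\mc C)$, a Noetherian scheme. By
proposition~\ref{prop-key}, it remains to show that $T\to S$ factors through
the monomorphism $\Sigma\to S$. We may check this after base change to $S'$.

The kernel $\mc I$ of $\mc A_T\to\mc C_T$ is $T$-flat, and its formation
commutes with base change. Let $t\in T$ lie over $S_a$. By \eqref{eq-sheet},
over the open set $O_a$ the summand $e_aN$ of $N$ is $\OO_{S_a}$. So near
the fiber over $t$, the map $\beta$ gives a map
$(\OO_{S_a}\otimes B)_T\to\mc I$. By \eqref{eq-key}, it is an isomorphism of
nonzero sheaves on this fiber. Let $x$ be a point of the support of $\mc I$
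over $t$. By Nakayama's lemma the map is surjective at $x$, so the ideal of
$S_a$ in $O_a$ annihilates $\mc I_x$. But $\mc I_x$ is faithfully flat over
$\OO_{T,t}$. So this ideal maps to zero in $\OO_{T,t}$, and a neighborhood
of $t$ factors through $S_a$.
\end{proof}

The support of $\mc A$ has fibers of dimension at most $1$. So this proves
theorem~\ref{thm-real} for a single local stratification.

To treat compositions, call a coherent sheaf \emph{admissible over $S$} if
it is defined on $S\times\Pi'$, for some $\Pi'$ proper and flat over $\ZZ$,
and is a quotient of $H\boxtimes\mc P$, where $H$ is coherent on $S$ and
$\mc P$ is a $\ZZ$-flat coherent sheaf on $\Pi'$. This class is closed under
quotients, direct sums, disjoint unions, and the external tensor product
$\boxtimes_S$ over $S$. Since its support is finite over $S$, the sheaf
$\cE$ is a quotient of the pullback of its pushforward $E$ to $S$. So
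$\mc A$ and $\mc C$ are quotients of
$E\boxtimes\nu_*(\OO\boxtimes\OO(-1))$, and they are admissible.

\begin{prop}\label{prop-comp}
Let $\cF'$ be admissible over $\Sigma$. Then there is a sheaf $\cF$,
admissible over $S$, such that $\Sigma(\cF)\to S$ is the composition
$\Sigma(\cF')\to\Sigma\to S$.
\end{prop}

\begin{proof}
Say $\cF'$ is a quotient of $H\boxtimes\mc P$ on $\Sigma\times\Pi'$. An
ample sheaf on $S$ pulls back to an ample sheaf on $\Sigma$. So $H$ is a
quotient of $f^*V$ for some locally free sheaf $V$ of finite rank on $S$.
The sheaf $\mc R=V\boxtimes\mc P$ is admissible and $S$-flat, and
$\cF'=\mc R_\Sigma/\mc K$ for some coherent subsheaf $\mc K$.

Extend $\mc K$ to a coherent subsheaf $\overline{\mc K}$ of $\mc R_W$.
Pushing forward to $S\times\Pi'$, we regard it as a subsheaf of
$N\otimes\mc R$. Let $\cF''$ be the cokernel of the composite map
\[
B\boxtimes_S\overline{\mc K}\longrightarrow(N\otimes B)\boxtimes_S\mc R
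\xrightarrow{\ \beta\boxtimes 1\ }\mc A\boxtimes_S\mc R
\]
on $S\times\Pi\times\Pi'$. It is admissible over $S$.

Since $\Sigma\times_SW=\Sigma\amalg\Omega$, the base change of
$\overline{\mc K}$ to $\Sigma$ is the direct sum of $\mc K$ and a sheaf
mapping to $G\otimes\mc R_\Sigma$. By proposition~\ref{prop-key}, the second
summand contributes nothing to the image of our map. So \eqref{eq-key} gives
an exact sequence
\[
0\to B_\Sigma\boxtimes_\Sigma\cF'\to\cF''_\Sigma\to
\mc C_\Sigma\boxtimes_\Sigma\mc R_\Sigma\to 0 .
\]
The last term is $\Sigma$-flat, so the sequence remains exact after any base
change $T\to\Sigma$. The first term is the pullback of $\cF'$ to
$\PP^1_\Sigma\times\Pi'$, twisted by an invertible sheaf. Hence $\cF''_T$ is
$T$-flat if and only if $\cF'_T$ is $T$-flat.

Let $\cF$ be the sheaf on $S\times(\Pi\amalg(\Pi\times\Pi'))$ which is
$\mc A\oplus\mc C$ on the first piece and $\cF''$ on the second. By
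corollary~\ref{cor-one}, it has the required universal flattening.
\end{proof}

Now suppose $\Sigma_k\to\dots\to\Sigma_1\to S$ is a sequence of local
stratifications. The scheme $\Sigma_1$ has an ample invertible sheaf. So by
induction on $k$, the morphism $\Sigma_k\to\Sigma_1$ is the universal
flattening of a sheaf admissible over $\Sigma_1$ (the zero sheaf if $k=1$).
By proposition~\ref{prop-comp}, the morphism $\Sigma_k\to S$ is the
universal flattening of a sheaf admissible over $S$. This proves
theorem~\ref{thm-real}, and with it theorem~\ref{thm-main}. \qed

\section{Examples}\label{sec-ex}

We now prove the three parts of theorem~\ref{thm-ex}.

\medskip\noindent
\emph{The cone over a nodal cubic.}
Let $C\subset\PP^2_k$ be the nodal cubic $xyz=x^3+y^3$, and let
$S\subset\Af^3_k$ be the cone over it, with vertex $o$. Let $C'$ be the
normalization of $C$ with one of the two points over the node removed. Then
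$C'\to C$ is a local stratification, and hence so is
\[
\Sigma^\circ=(S-\{o\})\times_C C'\longrightarrow S-\{o\}.
\]
Thus $\{o\}\amalg\Sigma^\circ\to S$ is a composition of two local
stratifications. By theorem~\ref{thm-main}, it is the universal flattening
of a proper morphism.

Base change to $\widehat S=\Spec\widehat{\OO}_{S,o}$. This scheme is
integral, since its tangent cone is. The pullback of $\Sigma^\circ$ is open
in the normalization of $\widehat S$, so it is connected and normal. It maps
bijectively to $\widehat S-\{o\}$, which is reduced and not normal. So this
map is not an immersion, which proves (1).

\medskip\noindent
\emph{Six planes.}
In the affine $3$-space $\{x_1+x_2+x_3=1\}\subset\Spec k[x_1,x_2,x_3,z]$,
consider the planes
\[
A_i=\{x_i=0\},\qquad B_i=\{x_i=z\},\qquad i\in\ZZ/3.
\]
Any two of them meet in a line. Only finitely many points lie on three
planes with three different indices. Let $S$ be the reduced union of the six
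planes, with these points removed. The point $p_i=\{x_i=x_{i+1}=z=0\}$ lies
on exactly the four planes $A_i,B_i,A_{i+1},B_{i+1}$. Every point of $S$
other than $p_1,p_2,p_3$ lies on at most two planes.

Orient the fifteen pairs of planes by
\[
A_i\to B_i,\qquad A_i\to A_{i+1},\qquad A_i\to B_{i+1},\qquad
B_i\to A_{i+1},\qquad B_{i+1}\to B_i .
\]
For each plane $H$, let $H^\circ$ be the complement in $H\cap S$ of all the
planes $H'$ with $H'\to H$. At $p_i$, the plane $A_i$ points to the other
three, and these form a cycle
\begin{equation}\label{eq-cycle}
B_i\to A_{i+1}\to B_{i+1}\to B_i .
\end{equation}
So the six smooth subschemes $H^\circ$ partition $S$, and
$p_i\in A_i^\circ$. Let $\Sigma$ be their disjoint union.

\begin{lem}\label{lem-planes}
Let $O\subset S$ be an open set containing $p_{i-1}$ and $p_i$, and let
$T\to O$ be a local stratification through which $\Sigma\times_SO$ factors.
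Then $T\to O$ is an isomorphism over a neighborhood of $p_i$.
\end{lem}

\begin{proof}
Let $p$ be $p_{i-1}$ or $p_i$. Over the strict henselization of $S$ at $p$,
the morphism $T\to O$ becomes a stratification. For each plane $H$ through
$p$, the pullback of $H^\circ$ is irreducible, so it lies in one stratum.
Call the index of this stratum $a_p(H)$. If $H\to H'$, then the generic
point of the line $H\cap H'$ lies in $H^\circ$ and in the closure of
$H'^\circ$. Hence $a_p(H)\le a_p(H')$. Since $S$ is reduced, equality holds
if and only if $T\to O$ is an isomorphism over a neighborhood of this
generic point. Note that the last condition does not refer to $p$.

It follows that $a_p$ is constant along the cycle \eqref{eq-cycle} at $p$.
For $p=p_{i-1}$ this gives $a_p(A_i)=a_p(B_i)$. The line $A_i\cap B_i$ also
passes through $p_i$, so the same equality holds for $p=p_i$. Combined with
the cycle at $p_i$, this shows that there is only one nonempty stratum at
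$p_i$. As $S$ is reduced, the lemma follows.
\end{proof}

Suppose $\Sigma\to S$ were a composition of local stratifications. Applying
lemma~\ref{lem-planes} to each of them in turn, we would find that
$\Sigma\to S$ is an isomorphism near $p_1$, $p_2$ and $p_3$, which is false.
So by theorem~\ref{thm-tower}, $\Sigma$ is not a universal flattening.

On the other hand, the open sets $U_i=S-(A_{i-1}\cup B_{i-1})$ cover $S$.
Over $U_i$, the morphism $\Sigma\to S$ factors through the stratification
$(A_i\cap U_i)\amalg(U_i-A_i)$. At most two planes pass through any point of
$U_i-A_i$, so over this set $\Sigma$ is a local stratification. By
theorem~\ref{thm-main}, $\Sigma\times_SU_i$ is a universal flattening. This
proves (2).

\medskip\noindent
\emph{Chains of planes.}
Since $U_1\cap U_2\cap U_3$ is empty, we may glue copies of the $U_i$,
indexed by $i\in\ZZ$, along the sets $U_i\cap U_{i+1}$ to form an infinite
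cyclic covering of $S$. Let $S_n$ be the union of the copies with
$1\le i\le n$. It is separated and quasi-finite over $S$, hence
quasi-affine. We use the same letters, now with integer indices, for its
planes and for its points $p_1,\dots,p_n$.

Put $Y_0=S_n$ and $Y_i=Y_{i-1}-A_i^\circ$, with the reduced structure. The
only point of $Y_{i-1}\cap A_i$ which lies on more than two planes is $p_i$.
So near every point of $Y_{i-1}$, the subset $A_i^\circ$ is either open or
closed. Thus $Y_i$ is locally closed, and
$A_i^\circ\amalg Y_i\to Y_{i-1}$ is a local stratification. At most two
planes pass through any point of $Y_n$, so the pullback of $\Sigma$ to $Y_n$
is also a local stratification. By theorem~\ref{thm-main},
$\Sigma\times_SS_n$ is the universal flattening of a proper morphism to
$S_n$.

Lemma~\ref{lem-planes} holds on $S_n$ for $2\le i\le n$, with the same
proof. It shows that if $\Sigma\times_SS_n\to S_n$ factors through a
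composition of $j<n$ local stratifications, then this composition is an
isomorphism near $p_{j+1},\dots,p_n$. So $\Sigma\times_SS_n\to S_n$ is not a
composition of fewer than $n$ local stratifications. Taking $n=d+2$ and
applying theorem~\ref{thm-tower} proves (3). \qed

\end{document}
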